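\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathtools,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Xd}{X_{\mathrm{disc}}}
\newcommand{\Xc}{X_{\mathrm{cont}}}
\newcommand{\Xacr}{X_{\mathrm{ACR}}}
\newcommand{\fastR}{\widetilde{\mathcal R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
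\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Sharp Poisson approximation for stochastically modeled chemical systems with absolute concentration robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A species has absolute concentration robustness (ACR) if its concentration is the same at all positive equilibria of the deterministic model. Anderson, Cappelletti and Kurtz studied stochastic models in which such species have counts of order one, the other species have counts of order $N$, and the low-abundance subsystem is complex balanced. Under a moment assumption they proved convergence, on compact time intervals, to a product-form Poisson distribution. Here we allow the low-abundance species to have counts of any order $V$ between $1$ and $N$. We prove that their distribution is within $CV/N$, in total variation, of the product-form Poisson distribution centered at the deterministic solution. No moment assumption is needed, and the reactions may have any molecularity. If the averaged system approaches a linearly stable equilibrium, the bound holds up to time $\exp(N^\theta)$ for some $\theta>0$. Examples with ACR show that the rate $V/N$ and the range $V=o(N)$ are optimal, and that no exponent $\theta$ works for all networks. The results apply to the EnvZ/OmpR signaling system for all rate constants.
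\end{abstract}

\section{Introduction}

Shinar and Feinberg \cite{SF} gave conditions on a reaction network which force some species to have the same concentration at every positive equilibrium of the deterministic model. This property is called \emph{absolute concentration robustness} (ACR). Anderson, Enciso and Johnston \cite{AEJ} showed that the stochastic models of many such networks eventually undergo an extinction event. They also conjectured that, before extinction, the count of a robust species is approximately Poisson.

Anderson, Cappelletti and Kurtz \cite[Theorem 3.1]{ACK} proved a result of this kind. In their setting some species, called discrete, have counts of order one, while the others, called continuous, have counts of order $N$. If the subsystem formed by the discrete species is complex balanced, then their distribution at a fixed time converges to a product of Poisson distributions. The theorem gives no rate and is confined to compact time intervals. It also assumes a uniform moment bound on the process. This bound is dispensed with in \cite{ACK} when every complex contains at most one molecule of the discrete species.

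Related Poisson approximations appear in \cite{Enciso,KimEnciso}. The closest quantitative result that we know is due to Enciso and Kim \cite{EK}. Without assuming complex balance, they compare the discrete species with a reduced chain and obtain an error $O(N^{-\nu})$, for some $\nu\in(0,1)$. Their estimate concerns the fast time scale, on which the continuous species have not yet moved. General laws of large numbers and central limit theorems for the continuous species are given in \cite{KK,KKP}. Anderson, Schnoerr and Yuan \cite{ASY} characterized the systems whose distribution is exactly Poisson at all times. For systems with a single scale, total variation estimates at equilibrium are developed in \cite{BLX}, and positive recurrence under weak reversibility is the subject of the recent preprints \cite{CC,Peng}.

In this paper we determine how accurate the Poisson approximation is, and for which abundances it holds. We let the discrete species have counts of order $V$, where $V$ can be thought of as the volume. The scaling of \cite{ACK} is $V=1$, and the classical scaling is $V=N$. Intermediate values are natural: in the EnvZ/OmpR model of \cite{AEJ} the robust species has mean $25$. Theorem \ref{thm:main} states that
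\[
\dtv\big(\Xd(t),\Pois(Vx(t))\big)\le C\,\frac VN,
\]
where $x(t)$ is given by the deterministic model and $C$ depends on neither $V$ nor $N$. No moment bound is assumed. Under a linear stability condition, the estimate holds with a single constant for all $t\in[\delta,\exp(N^\theta)]$. In order to have a rate, we ask more regularity of the kinetics than \cite{ACK} does. The condition is automatic for mass action kinetics.

The key observation is that the density of the discrete species with respect to a moving Poisson distribution satisfies a closed $L^4$ estimate, uniformly in $V$. This estimate replaces the moment assumption. It is in the spirit of the relative entropy method of Yau \cite{Yau}. The fluctuations of the continuous species produce an error of order $\sqrt{V/N}$, which we then show to cancel on average. Complex balanced systems need not have a spectral gap \cite{ACFK}, so we combine a path argument, as in \cite{ACFK}, with the weak Poincar\'e inequalities of R\"ockner and Wang \cite{RW}.

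Two examples illustrate the results.

\begin{example}\label{ex:intro1}
Consider the mass action system
\[
A+B\xrightarrow{\kappa_1}2B,\qquad B\xrightarrow{\kappa_2}A
\]
in volume $V$, started with $O(V)$ molecules of $A$ and $N$ molecules of $B$. For $V=1$ it is shown in \cite{ACK} that the count of $A$ at a fixed time converges to $\Pois(\kappa_2/\kappa_1)$. By Corollary \ref{cor:averaged} the error is $O(1/N)$, uniformly for $\delta\le t\le\exp(N^\theta)$. By Corollary \ref{cor:ACR}, for general $V$ the distance to $\Pois(V\kappa_2/\kappa_1)$ is $O(V/N)$ for $C\log N\le t\le \exp(N^\theta)$.

If the reaction $3A\to4A$ is added, then the chain explodes with positive probability before any given time, so no moment bound is available. Theorem \ref{thm:main} still applies on compact time intervals. \hfill$\square$
\end{example}

\begin{example}\label{ex:intro2}
In the mass action system
\begin{equation}\label{eq:sharp}
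B\rightleftharpoons C,\qquad B\rightleftharpoons A+B,\qquad A+C\to C,
\end{equation}
with unit rate constants, the species $A$ has ACR with value $1/2$. Here the error is of order exactly $V/N$. If the Poisson distribution is instead centered by means of the averaged equation, as in \cite{ACK}, then away from equilibrium the approximation holds only for $V=o(N^{2/3})$. Both claims are proved in Example \ref{ex:rate}. \hfill$\square$
\end{example}

\section{Background and notation}

We write $\NN=\{0,1,\dots\}$, $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum norm, $e_i$ for the coordinate vectors, and $x^\nu=\prod_ix_i^{\nu_i}$. The product-form Poisson distribution with mean vector $m$ is $\Pois(m)$. The total variation distance is $\dtv$, and in it a random variable stands for its distribution. Computing the Hellinger affinity gives
\begin{equation}\label{eq:hellinger}
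\dtv(\Pois(m),\Pois(m'))\le\big|\sqrt m-\sqrt{m'}\big|,
\end{equation}
with square roots taken component-wise.

A \emph{reaction network} consists of finitely many species and finitely many \emph{reactions} $y_r\to y_r'$, where the \emph{complexes} $y_r,y_r'$ are non-negative integer vectors indexed by the species. The stochastic model is the Markov chain that jumps by $y_r'-y_r$ at a state-dependent rate $\lambda_r$, which vanishes unless the state is at least $y_r$. After an explosion the chain is sent to a cemetery state.

The deterministic \emph{mass action system} with rate constants $\kappa_r>0$ is $\dot x=\sum_r\kappa_rx^{y_r}(y_r'-y_r)$. It is \emph{complex balanced} at $q>0$ if
\[
\sum_r\kappa_rq^{y_r}\big(\Phi(y_r')-\Phi(y_r)\big)=0\quad\text{for every real function $\Phi$ on the complexes.}
\]
We use two classical results. The first is due to Horn and Jackson \cite{HJ}; see also \cite{Feinberg}. The second is the Nash inequality on the lattice; see for example \cite{Barlow}.

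\begin{theorem}\label{thm:HJ}
Suppose that a mass action system is complex balanced at $q$ and that its reaction vectors span the whole space. Then $q$ is its only positive equilibrium, and $\sum_i(x_i\log(x_i/q_i)-x_i)$ is strictly decreasing along every other positive solution.
\end{theorem}

\begin{theorem}\label{thm:nash}
There is a constant $C_d$ such that, for every finitely supported $\phi\colon\mathbb Z^d\to\RR$,
\[
\Big(\sum_v\phi(v)^2\Big)^{1+2/d}\le C_d\sum_{v,i}\big(\phi(v+e_i)-\phi(v)\big)^2\ \Big(\sum_v|\phi(v)|\Big)^{4/d}.
\]
\end{theorem}

By reflection in the hyperplanes $v_i=-1/2$, the same inequality holds on $\NN^d$.

\section{The scaling, assumptions and main results}

Let $N\in\NN$, let $V\in[1,N]$, and put
\[
\eps=V/N.
\]
There are $d\ge1$ \emph{discrete species} and $d'$ \emph{continuous species}. The process is $X=(\Xd,\Xc)$, with states $(v,n)\in\NN^d\times\NN^{d'}$. Let $\nu_r$ and $\nu_r'$ be the discrete parts of $y_r$ and $y_r'$, and write $y_r'-y_r=(\xi_r,\eta_r)$, so that $\xi_r=\nu_r'-\nu_r$. A reaction is \emph{fast} if its source contains a continuous species, and \emph{slow} otherwise. We denote the set of fast reactions by $\fastR$, and set $\beta_r=1$ for fast and $\beta_r=0$ for slow reactions. The rates are
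\begin{equation}\label{eq:rates}
\lambda_r(v,n)=N\eps^{1-\beta_r}\kappa_r^N(n/N)\,a_{\nu_r}(v),\qquad a_\nu(v)=\prod_{i=1}^d\prod_{j=0}^{\nu_i-1}\frac{v_i-j}V .
\end{equation}
For $V=1$ this is the scaling of \cite{ACK}. If no source complex contains more than one molecule of the continuous species, then ordinary stochastic mass action kinetics in volume $V$, with fixed rate constants, has the form \eqref{eq:rates}.

\subsection{Assumptions}

\begin{assumption}\label{ass:rates}
There are smooth functions $\kappa_r\colon\RR^{d'}_{>0}\to\RR_{>0}$ such that $\kappa_r^N=\kappa_r+O(1/N)$ uniformly on compact sets.
\end{assumption}

Put $\hat\kappa_r=\eps^{1-\beta_r}\kappa_r$. The deterministic model that corresponds to \eqref{eq:rates} is
\begin{equation}\label{eq:ode}
\eps\dot x=\sum_r\hat\kappa_r(z)x^{\nu_r}\xi_r,\qquad \dot z=\sum_r\hat\kappa_r(z)x^{\nu_r}\eta_r,\qquad x(0)=\frac{\Xd(0)}V,\quad z(0)=\frac{\Xc(0)}N.
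\end{equation}
The next condition is the structural assumption of \cite{ACK}.

\begin{assumption}\label{ass:cb}
For every $w>0$, the mass action system with reactions $\nu_r\to\nu_r'$, $r\in\fastR$, and rate constants $\kappa_r(w)$ is complex balanced at some $q(w)>0$. Its stochastic model is irreducible on $\NN^d$.
\end{assumption}

Define
\[
f(x,w)=\sum_{r\in\fastR}\kappa_r(w)x^{\nu_r}\xi_r,\qquad h(x,w)=\sum_{r\in\fastR}\kappa_r(w)x^{\nu_r}\eta_r,\qquad \bar h(w)=h(q(w),w).
\]
We check below that $q$ is smooth. The \emph{averaged equation} is $\dot{\bar z}=\bar h(\bar z)$. Let $S$ be the span of all the reaction vectors, and let $S_c=\{\eta:(0,\eta)\in S\}$. Since $f(q(w),w)=0$, the function $\bar h$ takes values in $S_c$. Fix $\bar z(0)>0$ and $T\in(0,\infty]$, and read $[0,T]$ as $[0,\infty)$ if $T=\infty$.

\begin{assumption}\label{ass:ode}
The solution $\bar z$ exists and is positive on $[0,T]$. If $T=\infty$, then $\bar z(t)$ converges to a point $z_*>0$, and all eigenvalues of the restriction of $D\bar h(z_*)$ to $S_c$ have negative real part.
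\end{assumption}

For finite $T$ this is Assumption 3 of \cite{ACK}. Nothing takes the place of their Assumption 4, the moment bound.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{ass:rates} to \ref{ass:ode} hold, and fix $K_0,\delta>0$. There are positive constants $C,\theta,\delta_0,\eps_0$ with the following property. Let $1\le V\le\eps_0N$, let $X(0)$ be non-random with
\[
|\Xd(0)|\le K_0V,\qquad |N^{-1}\Xc(0)-\bar z(0)|\le\delta_0,
\]
and put $T_N=\min\{T,\exp(N^\theta)\}$. Then the solution of \eqref{eq:ode} exists on $[0,T]$, and
\begin{equation}\label{eq:main}
\sup_{t\in[\delta,T_N]}\dtv\big(\Xd(t),\Pois(Vx(t))\big)\le C\,\frac VN .
\end{equation}
Moreover, with probability at least $1-\exp(-N^\theta)$ there is no explosion up to time $T_N$ and
\begin{equation}\label{eq:lln}
\sup_{t\le T_N}|N^{-1}\Xc(t)-z(t)|\le N^{-1/3}.
\end{equation}
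\end{theorem}

\begin{remark}
The restriction $V\le\eps_0N$ loses nothing in \eqref{eq:main}, since a bound $CV/N$ is trivial when $V/N$ is bounded below. We do not determine the best $\theta$ for a given network. Example \ref{ex:time} shows that it can be arbitrarily small.
\end{remark}

\begin{corollary}\label{cor:averaged}
Under the hypotheses of Theorem \ref{thm:main},
\[
\sup_{t\in[\delta,T_N]}\dtv\big(\Xd(t),\Pois(Vq(\bar z(t)))\big)\le C\sqrt V\Big(\frac VN+|N^{-1}\Xc(0)-\bar z(0)|\Big).
\]
\end{corollary}

The corollary follows from \eqref{eq:main}, \eqref{eq:hellinger} and \eqref{eq:tikhonov} below. For $V=1$ it gives the fixed-time limit of \cite{ACK}, with rate $1/N$ if $\Xc(0)=N\bar z(0)+O(1)$.

\medskip
The rest of this section contains the proof of the theorem. The letters $C,c,k$ denote positive constants that may change from line to line. They do not depend on $N$, $V$, the time or the initial state. We take $\delta_0$ and $\eps_0$ as small as needed, and note that $N\ge1/\eps$. Put
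\[
\ell=\eps^{-1/4},\qquad L=\eps^{-\gamma}.
\]
Only finitely many exponents $k$ occur, and none depends on $\gamma$. We fix $\gamma\in(0,1/8]$ so small that $L^k\le\eps^{-1/8}$ for all of them. Let $W\subset\RR^{d'}_{>0}$ be a compact box whose interior contains the closure of the orbit of $\bar z$. Let $\mathcal Q\subset\RR^d_{>0}$ be a compact box whose interior contains $q(W)$.

We work in the fast time $s=t/\eps$, which we write as a subscript. A prime on a function of $s$ denotes $d/ds$. Thus
\[
v_s=\Xd(\eps s),\quad w_s=N^{-1}\Xc(\eps s),\quad x_s=x(\eps s),\quad z_s=z(\eps s),
\]
\[
Y_s=\frac{v_s-Vx_s}{\sqrt V},\qquad Z_s=\sqrt N(w_s-z_s).
\]
Reaction $r$ now has rate $\lambda_r^0(s,v_s)(1+\vartheta_r)$, where $\lambda_r^0(s,v)=V\hat\kappa_r(z_s)a_{\nu_r}(v)$ and, for $w_s,z_s\in W$,
\begin{equation}\label{eq:theta}
\vartheta_r=\frac{\kappa_r^N(w_s)}{\kappa_r(z_s)}-1=\frac{\nabla\log\kappa_r(z_s)\cdot Z_s}{\sqrt N}+O\Big(\frac{1+|Z_s|^2}N\Big).
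\end{equation}
Let $\nabla_r\phi(v)=\phi(v+\xi_r)-\phi(v)$ for $v\ge\nu_r$, and $\nabla_r\phi(v)=0$ otherwise. We use the generators
\[
\LL_s=\sum_r\lambda^0_r(s,\cdot)\nabla_r,\qquad \LL^w=\sum_{r\in\fastR}V\kappa_r(w)a_{\nu_r}\nabla_r .
\]
Finally, $\A$ denotes the generator of the space-time process $(s,v_s,w_s)$, and $(\mathcal F_s)$ its filtration.

\subsection{The deterministic model}

By irreducibility the vectors $\xi_r$, $r\in\fastR$, span $\RR^d$. For $y\in\RR^d$ let $u_i=y_i/q_i(w)$. Complex balance, applied to $\Phi(\nu)=(\nu\cdot u)^2$, gives
\begin{equation}\label{eq:jacobian}
u\cdot\partial_xf(q(w),w)\,y=-\frac12\sum_{r\in\fastR}\kappa_r(w)q(w)^{\nu_r}(\xi_r\cdot u)^2 ,
\end{equation}
which is negative definite. Hence $q(w)$ is an exponentially stable equilibrium of $x'=f(x,w)$, and $q$ is smooth by the implicit function theorem.

In fact $q(w)$ attracts the whole closed orthant. Every non-empty set of discrete species contains a species produced by a fast reaction whose source avoids the set, as one sees by following a path from $0$ to $(1,\dots,1)$. So every non-negative solution becomes positive immediately. The function in Theorem \ref{thm:HJ} is continuous and proper on the closed orthant, and is constant along the orbit of any limit point. That limit point must therefore be $q(w)$. By compactness, the convergence is exponential and uniform for $w\in W$ and bounded initial conditions.

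Let $\Pi$ be the orthogonal projection onto $S_c$. The linear map $(\xi,\eta)\mapsto\eta-\Pi\eta$ on $S$ vanishes when $\xi=0$, so
\begin{equation}\label{eq:proj}
|\eta-\Pi\eta|\le C|\xi|\quad\text{for }(\xi,\eta)\in S.
\end{equation}
The first part of the following lemma is a form of Tikhonov's theorem.

\begin{lemma}\label{lem:det}
The solution of \eqref{eq:ode} exists on $[0,T]$, and
\begin{equation}\label{eq:tikhonov}
|x_s-q(z_s)|\le C(\eps+e^{-cs}),\qquad |z_s-\bar z(\eps s)|\le C(\eps+|z(0)-\bar z(0)|).
\end{equation}
Let $G_s=\partial_xf(x_s,z_s)$, and let $J_s$ be the restriction of $D\bar h(z_s)$ to $S_c$. There are symmetric operators $A_s$ on $\RR^d$ and $B_s$ on $S_c$, Lipschitz in $s$ and lying between $cI$ and $CI$, such that
\begin{equation}\label{eq:forms}
A_s'+A_sG_s+G_s^\top A_s\le-cI,\qquad B_s'+\eps(B_sJ_s+J_s^\top B_s)\le-c\eps I.
\end{equation}
\end{lemma}

\begin{proof}
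We argue up to the time at which $z$ leaves $W$. On bounded sets $x'=f(x,z)+O(\eps)$ and $z'=O(\eps)$. By uniform attraction, $x_{s_*}$ is within any prescribed distance of $q(z_{s_*})$ at some time $s_*$ that does not depend on $\eps$. From then on, by \eqref{eq:jacobian}, the function $U=\sum_i(x_i-q_i(z))^2/q_i(z)$ satisfies $U'\le-cU+C\eps\sqrt U$. This proves the first bound. We can take $A_s=e^{-C\min\{s,s_*\}}\operatorname{diag}(1/q_i(z_s))$, with $C$ large.

Let $\bar J(t)$ be the restriction of $D\bar h(\bar z(t))$ to $S_c$, extended as a constant beyond $T$ if $T<\infty$. By Assumption \ref{ass:ode} its propagator satisfies $\|\mathcal U(t,t')\|\le Ce^{-c(t-t')}$ for $t'\le t\le T+1$. Put $\eps_1=\eps+|z(0)-\bar z(0)|$ and $\Delta=\Pi(z-\bar z)$. The increments of $(\eps x,z)$ lie in $S$ and those of $\bar z$ lie in $S_c$. Hence $z-\bar z=\Delta+O(\eps_1)$ by \eqref{eq:proj}, and
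\[
\dot\Delta=\bar J\Delta+O(|\Delta|^2+\eps_1+e^{-ct/\eps}).
\]
Variation of constants gives $|\Delta|\le C\eps_1$ when $\eps_1$ is small. In particular $z$ stays in $W$, away from its boundary. Finally, take $B_s=\int_{\eps s}^{T+1}\mathcal U(t,\eps s)^\top\mathcal U(t,\eps s)\,dt$, and use that $J_s-\bar J(\eps s)=O(\eps_1)$.
\end{proof}

\subsection{Estimates relative to a Poisson distribution}

For a \emph{center} $\tilde x\in\mathcal Q$ put
\[
\pi=\Pois(V\tilde x),\qquad \rho(v)=1+\frac{|v-V\tilde x|_\infty}{\sqrt V},\qquad \D(\phi)=V\sum_{r\in\fastR}\pi\big(a_{\nu_r}(\nabla_r\phi)^2\big),
\]
and let $\|\cdot\|_p$ be the norm of $L^p(\pi)$. The moment generating function and Stirling's formula give, uniformly in $V\ge1$ and $\tilde x$,
\begin{equation}\label{eq:pois}
\pi(e^\rho)\le C,\qquad \pi(e^{|v|})\le e^{CV},\qquad e^{-C\rho(v)^2}\le V^{d/2}\pi(v)\le C.
\end{equation}
In particular $1/\pi(v)\le e^{C(V+|v|^2/V)}$. Directly from the definitions,
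\begin{equation}\label{eq:shift}
\pi(v)a_\nu(v)=\tilde x^\nu\pi(v-\nu),\qquad a_\nu\le C\rho^k,\qquad \pi(v+e_i)\ge c\,\pi(v)/\rho(v).
\end{equation}

\begin{lemma}\label{lem:ineq}
There are constants $b$ and $R_0$ such that the following holds for all $R\ge R_0$. For bounded $\phi$,
\begin{equation}\label{eq:weakP}
\Var_\pi(\phi)\le R^b\D(\phi)+Ce^{-R}\|\phi\|_\infty^2 .
\end{equation}
For $\phi$ supported in $\{\rho\le R\}$,
\begin{equation}\label{eq:localP}
\|\phi\|_2^2\le R^b\D(\phi)+2\|\phi\|_1^2,\qquad \|\phi\|_2^{2+4/d}\le e^{CR^2}\D(\phi)\|\phi\|_1^{4/d}.
\end{equation}
\end{lemma}

\begin{proof}
By irreducibility there is a path $0=p_0,\dots,p_m=e_i$ with $p_{j+1}=p_j+\xi_{r_j}$, $p_j\ge\nu_{r_j}$ and $r_j\in\fastR$. Then $\phi(v+e_i)-\phi(v)=\sum_j\nabla_{r_j}\phi(v+p_j)$. By \eqref{eq:shift},
\[
\pi(v+p_j)a_{\nu_{r_j}}(v+p_j)=\tilde x^{\nu_{r_j}}\pi(v+p_j-\nu_{r_j})\ge c\rho(v)^{-k}\pi(v).
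\]
Therefore
\begin{equation}\label{eq:path}
V\sum_{v,i}\pi(v)\rho(v)^{-k}\big(\phi(v+e_i)-\phi(v)\big)^2\le C\D(\phi).
\end{equation}
Together with Theorem \ref{thm:nash} and \eqref{eq:pois}, this gives the second inequality in \eqref{eq:localP}. The powers of $V$ cancel.

Let $\mu$ be a unimodal distribution on $n$ consecutive integers. For each $j$ we have $\mu(-\infty,j]\,\mu(j,\infty)\le n\mu(j)$. Writing the variance as a sum over pairs and using the Cauchy--Schwarz inequality, we get $\Var_\mu(\phi)\le n^2\sum_j\mu(j)(\phi(j+1)-\phi(j))^2$. The distribution $\pi(\cdot\mid\rho\le R)$ is a product of such distributions, with $n\le3R\sqrt V$. Choose $R_0$ so that $\pi(\rho\le R_0)\ge1/2$. By tensorization and \eqref{eq:path}, the variance of $\phi$ under $\pi(\cdot\mid\rho\le R)$ is at most $CR^{k+2}\D(\phi)$. The two remaining inequalities follow, since $\pi(\rho>R)\le Ce^{-R}$.
\end{proof}

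Now let the center be a $C^1$ path $\tilde x_s\in\mathcal Q$, and write $\pi_s,\rho_s,\D_s$. Norms of functions at time $s$ refer to $\pi_s$. The extent to which $\pi_s$ fails to solve the forward equation of $\LL_s$ is measured by
\begin{equation}\label{eq:residual}
\rr_s=\frac{\LL_s^*\pi_s-\partial_s\pi_s}{\pi_s}=V\sum_r\hat\kappa_r(z_s)\tilde x_s^{\nu_r}\Big(\frac{a_{\nu_r'}}{\tilde x_s^{\nu_r'}}-\frac{a_{\nu_r}}{\tilde x_s^{\nu_r}}\Big)-\sum_i\tilde x_{s,i}'\Big(\frac{v_i}{\tilde x_{s,i}}-V\Big).
\end{equation}
This computation, which uses \eqref{eq:shift}, is the one underlying \cite{ACrK,ASY}. Note that $\pi_s(\rr_s)=0$. We use two choices of center.

If $\tilde x_s=q(z_s)$, the fast reactions cancel by complex balance. This shows that $\Pois(Vq(w))$ solves the stationary equation of $\LL^w$, and that
\begin{equation}\label{eq:res1}
|\rr_s|\le C\eps V\rho_s^k\qquad\text{for }\tilde x_s=q(z_s).
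\end{equation}
If $\tilde x_s=x_s$, write $a_\nu/x_s^\nu=1+\sum_i\nu_i(v_i/(Vx_{s,i})-1)+\psi_\nu/V$, where $|\psi_\nu|\le C\rho_s^k$. The linear terms in \eqref{eq:residual} cancel by \eqref{eq:ode}, leaving $\rr_s=\sum_r\hat\kappa_r(z_s)x_s^{\nu_r}(\psi_{\nu_r'}-\psi_{\nu_r})$. This sum vanishes if we drop the slow reactions and replace the factors $x_s^{\nu_r}$ by $q(z_s)^{\nu_r}$. By \eqref{eq:tikhonov},
\begin{equation}\label{eq:res2}
|\rr_s|\le C\eps\rho_s^k\qquad\text{for }\tilde x_s=x_s\text{ and }s\ge\delta/(2\eps).
\end{equation}

The next lemma is the substitute for a moment assumption.

\begin{lemma}\label{lem:density}
Let $s_0\ge0$, and let $\sigma$ be a stopping time such that $\rho_s(v_s)\le L$ and $|Z_s|\le L$ for $s_0\le s<\sigma$. Suppose that $|\rr_s|\le\sqrt\eps$ on $\{\rho_s\le L\}$ for $s\ge s_0$. Then the density
\[
F_s(v)=P(v_s=v,\ s<\sigma\mid\mathcal F_{s_0})/\pi_s(v)
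\]
satisfies $\|F_s\|_4\le\max\{3,\|F_{s_0}\|_4\}$ for $s\ge s_0$, and $\|F_s\|_4\le3$ for $s\ge s_0+\ell$.
\end{lemma}

\begin{proof}
Condition on $\mathcal F_{s_0}$ throughout. Let $\bar\vartheta_r(s,v)$ be the conditional mean of $\vartheta_r$ given $\{v_s=v,\ s<\sigma\}$, or zero if this event is null. Then $|\bar\vartheta_r|\le CL/\sqrt N$. The finitely supported measure $\mu_s=F_s\pi_s$ satisfies $d\mu_s\le\bar\LL_s^*\mu_s\,ds$, where $\bar\LL_s=\sum_r\lambda^0_r(1+\bar\vartheta_r)\nabla_r$. The difference between the two sides is the mass removed at $\sigma$. Hence $y_s=\pi_s(F_s^4)=\sum_v\mu_s(v)^4\pi_s(v)^{-3}$ satisfies, in the sense of measures,
\[
y'\le4\sum_r\pi_s\big(\lambda_r^0(1+\bar\vartheta_r)F\,\nabla_r(F^3)\big)-3\sum_vF^4\partial_s\pi_s .
\]
For real $u_1,u_2$ we have
\[
3(u_2^4-u_1^4)-(u_2^2-u_1^2)^2-4u_1(u_2^3-u_1^3)=2u_2^2(u_1-u_2)^2\ge0.
\]
Putting $\phi=F^2$, we obtain
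\[
y'\le3\pi_s(\rr_s\phi^2)+\sum_r\pi_s\Big(\lambda_r^0\big[3\bar\vartheta_r\nabla_r(\phi^2)-(1+\bar\vartheta_r)(\nabla_r\phi)^2\big]\Big).
\]
Since $\nabla_r(\phi^2)=2\phi\nabla_r\phi+(\nabla_r\phi)^2$ and $\bar\vartheta_r$ is small, the square bracket is at most $C\bar\vartheta_r^2\phi^2-\frac12(\nabla_r\phi)^2$. On the support of $\phi$ we have $\lambda_r^0\bar\vartheta_r^2\le C\eps L^k$. So
\[
y'\le-c\D_s(\phi)+C\sqrt\eps\,y .
\]
Now $\|\phi\|_2^2=y$, and $\|\phi\|_1\le y^{1/3}$ by H\"older's inequality, because $\pi_s(F)\le1$. If $y\ge81$, then \eqref{eq:localP} gives both $\D_s(\phi)\ge y/(2L^b)$ and $\D_s(\phi)\ge e^{-CL^2}y^{1+2/(3d)}$. Since $L^b\sqrt\eps$ is small,
\[
y'\le-c\max\big\{L^{-b}y,\ e^{-CL^2}y^{1+2/(3d)}\big\}\qquad\text{whenever }y\ge81.
\]
This proves the first claim. The second term in the maximum brings $y$ below $e^{CL^2}$ within unit time, whatever its initial value. The first term then brings it down to $81$ within time $CL^{b+2}\le\ell-1$.
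\end{proof}

We also need to know how fast chains with exactly Poisson marginals forget their initial state. Put
\[
\Gamma_s\phi=V^{-1/2}\sum_r\lambda^0_r(s,\cdot)|\nabla_r\phi|.
\]

\begin{lemma}\label{lem:relax}
Let $\hat v$ be a Markov chain on $\NN^d$ over the time interval $[s_0,s_1]$, with rates that are continuous in time and a polynomially bounded total jump rate. Suppose that its generator is either $\LL^w$ with $w\in W$, or $\LL_s$ together with additional jumps, and that $\pi_s$ solves its forward equation. Then $\hat v$ does not explode, and $\hat v_s\sim\pi_s$ if $\hat v_{s_0}\sim\pi_{s_0}$.

Let $1\le p'<p\le2$, let $\phi$ be bounded with $\pi_{s_1}(\phi)=0$, and let $u_s(v)=E[\phi(\hat v_{s_1})\mid\hat v_s=v]$. Then, with $\alpha=1/(b+1)$,
\begin{equation}\label{eq:decay}
\|u_s\|_{p'}\le Ce^{-c(s_1-s)^\alpha}\|\phi\|_p .
\end{equation}
For the second kind of generator we also have
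\begin{equation}\label{eq:gradient}
\int_{s_0}^{s_1}\|\Gamma_su_s\|_{p'}\,ds\le C\|\phi\|_p .
\end{equation}
The constants depend on $p$ and $p'$, but not on the additional jumps.
\end{lemma}

\begin{proof}
For the first claim we follow \cite{ACKK}. The law of the chain started from $\pi_{s_0}$ and killed at explosion is the minimal non-negative solution of the forward equation, so it is at most $\pi_s$. The expected number of jumps is then finite, and the law equals $\pi_s$.

The process $u_s(\hat v_s)$ is a bounded martingale. Hence $\pi_s(u_s)=0$, every norm $\|u_s\|_p$ is non-decreasing in $s$, and by \eqref{eq:weakP}
\[
\frac d{ds}\|u_s\|_2^2\ge c\D_s(u_s)\ge cR^{-b}\big(\|u_s\|_2^2-Ce^{-R}\|\phi\|_\infty^2\big).
\]
Integrating over $[s,s_1]$ with the fixed value $R=\max\{R_0,(s_1-s)^\alpha\}$ gives $\|u_s\|_2\le Ce^{-c(s_1-s)^\alpha}\|\phi\|_\infty$. Now let $\|\phi\|_p=1$. Split $\phi$ according to whether $|\phi|\le\Lambda$, and center both parts. This gives
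\[
\|u_s\|_{p'}\le C\Lambda e^{-c(s_1-s)^\alpha}+2\Lambda^{1-p/p'},
\]
and \eqref{eq:decay} follows by optimizing over $\Lambda$.

For \eqref{eq:gradient}, fix $p_1\in(p',p)$. Put $U_r=|u_s|+|u_s+\nabla_ru_s|$ and $E_s=\sum_r\lambda_r^0(\nabla_ru_s)^2U_r^{p_1-2}$, omitting terms with $U_r=0$. The second derivative of $|u|^{p_1}$ is at least $cU^{p_1-2}$ on $[-U,U]$. Applying this convex function to the martingale, we get
\begin{equation}\label{eq:energy}
\int_{I}\pi_s(E_s)\,ds\le C\|u_{s_1-j}\|_{p_1}^{p_1}\qquad\text{for }I=[s_1-j-1,s_1-j]\cap[s_0,s_1].
\end{equation}
Define $m\ge2$ by $1/p'=1/2+1/m$. The Cauchy--Schwarz and H\"older inequalities give
\[
\|\Gamma_su_s\|_{p'}\le C\,\pi_s(E_s)^{1/2}\sum_r\pi_s\big(a_{\nu_r}^{m/2}U_r^{p_2}\big)^{1/m},\qquad p_2=\frac{(2-p_1)m}2<p_1 .
\]
We have $a_{\nu_r}^{m/2}\le Ca_{\nu_r}\rho_s^k$. Also, by \eqref{eq:shift}, $(\pi_sa_{\nu_r})(v)\le C(\pi_sa_{\nu_r'})(v+\xi_r)$. Therefore
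\[
\pi_s\big(a_{\nu_r}^{m/2}U_r^{p_2}\big)\le C\pi_s(\rho_s^k|u_s|^{p_2})\le C\|u_s\|_{p_1}^{p_2}.
\]
With \eqref{eq:energy} this yields $\int_I\|\Gamma_su_s\|_{p'}ds\le C\|u_{s_1-j}\|_{p_1}$. Sum over $j$ using \eqref{eq:decay}.
\end{proof}

\subsection{Fluctuations of the continuous species}

As in \cite{KKP}, we remove the fast oscillations from $w_s$ by solving a Poisson equation. Here its solution has to be controlled uniformly in $V$. For $K\ge1$ let
\[
\bb(v)=|v|^k\one_{\{|v|>KV\}}.
\]
The exponent may increase from line to line, so that $\bb$ absorbs powers of $V$.

\begin{lemma}\label{lem:corrector}
Fix $K\ge1$. There is a smooth function $\chi_0\colon\RR_{\ge0}^d\times W\to\RR^{d'}$ of compact support with $(\partial_x\chi_0)f=\bar h-h$ for $|x|\le K$. For each $V$ there is a function $\chi(v,w)=\chi_0(v/V,w)+\tilde\chi(v,w)$ such that
\begin{equation}\label{eq:poisson}
\LL^w\chi(\cdot,w)=\bar h(w)-h^V(\cdot,w),\qquad\text{where }h^V(v,w)=\sum_{r\in\fastR}\kappa_r(w)a_{\nu_r}(v)\eta_r,
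\end{equation}
and
\[
|\tilde\chi(v,w)|+V|\nabla_r\tilde\chi(v,w)|+\frac{|\tilde\chi(v,w)-\tilde\chi(v,w')|}{|w-w'|}\le C\big(V^{-1}+\bb(v)\big).
\]
\end{lemma}

\begin{proof}
Call a family of functions \emph{$(K,m)$-small} if $|\phi(v)|\le C(V^{-m}+|v|^k\one_{\{|v|>KV\}})$ for some $C$ and $k$. Let $P_s$ be the semigroup of $\LL^w$, let $\pi=\Pois(Vq(w))$, and put $\G_w\phi=\int_0^\infty(P_s\phi-\pi(\phi))\,ds$.

\emph{Step 1: given $(K,m)$, there is $(K',m')$ such that $\G_w$ maps $(K',m')$-small families to $(K,m)$-small families.}
Put $n=V+|v|$. By approximation, \eqref{eq:decay} with $p'=1$ and $p=2$ holds for centered $\phi\in L^2(\pi)$. Hence
\[
|P_s\phi(v)-\pi(\phi)|\le C\pi(v)^{-1}e^{-cs^\alpha}\|\phi\|_2\le CV^ke^{Cn^2-cs^\alpha}.
\]
The integral over $s\ge n^{3/\alpha}$ is therefore $O(V^{-m})$. For smaller $s$ we use $P_s(v,\cdot)\le\pi(\cdot)/\pi(v)$. With \eqref{eq:pois} it gives, for any $R>0$,
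\[
P_s|\phi|(v)+\pi(|\phi|)\le2\sup_{|v'|\le R}|\phi(v')|+C\exp\big(C_1(V+|v|^2/V)-R/2\big),
\]
where $C_1$ depends only on $\mathcal Q$. If $|v|\le KV$, take $R=K'V$, with $K'=2C_1(1+K^2)+2$ and $m'\ge m+3/\alpha$. Otherwise take $R=4C_1n^2$. This proves the claim.

The same bounds justify the Kolmogorov equations for polynomially bounded $\phi$, and give
\begin{equation}\label{eq:green}
\LL^w\G_w\phi=\G_w\LL^w\phi=\pi(\phi)-\phi .
\end{equation}

\emph{Step 2: an approximate solution.}
Let $\varphi_s(x,w)$ be the flow of $x'=f(x,w)$. The difference $\varphi_s-q(w)$ and all its derivatives in $(x,w)$ decay exponentially, locally uniformly. Indeed, by induction each derivative solves the exponentially stable linearized equation with an exponentially decaying forcing term. So for smooth $g$ the function
\[
\mathcal Tg(x,w)=\int_0^\infty\big(g(\varphi_s(x,w),w)-g(q(w),w)\big)\,ds
\]
is smooth and satisfies $(\partial_x\mathcal Tg)f=g(q(w),w)-g$.

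The functions $a_\nu$ and $h^V$ are polynomials in $x=v/V$ and $1/V$. By Taylor's formula, on smooth functions of $x$ the operator $\LL^w$ has an expansion in powers of $1/V$ whose leading term is $f\cdot\partial_x$. Put $\chi_0=\mathcal Th$. Having found $\chi_0,\dots,\chi_{j-1}$, let $g_j$ be the coefficient of $V^{-j}$ in $\LL^w\sum_{i<j}V^{-i}\chi_i+h^V$, and put $\chi_j=\mathcal Tg_j$.

Given $(K'',m'')$, multiply these functions by a smooth cutoff equal to one for $|x|\le K''+\max_r|\xi_r|$, and let $\chi^*(v,w)=\sum_{j\le m''}V^{-j}\chi_j(v/V,w)$. Then, with $c^V(w)=\bar h(w)+\sum_{1\le j\le m''}V^{-j}g_j(q(w),w)$, the error
\[
\phi_w=\LL^w\chi^*+h^V-c^V(w)
\]
and its derivative in $w$ are $(K'',m'')$-small.

\emph{Step 3: the exact solution.}
Put $\psi_w=\G_w\phi_w-\G_w\phi_w(0)$ and $\chi=\chi^*+\psi_w$. Since $\pi(h^V)=\bar h(w)$, we have $\pi(\phi_w)=\bar h(w)-c^V(w)$, and \eqref{eq:poisson} follows from \eqref{eq:green}. Also by \eqref{eq:green}, the difference $\psi_w-\psi_{w'}$ equals
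\[
\G_w\big[\phi_w-\phi_{w'}+(\LL^w-\LL^{w'})\psi_{w'}\big]
\]
minus the value of this function at $0$. Apply Step 1 twice. If $K''$ and $m''$ are large enough, then $\psi_w$ and $(\psi_w-\psi_{w'})/|w-w'|$ are $(K+\max_r|\xi_r|,2)$-small. The stated bounds follow.
\end{proof}

Applying the lemma with $K+\max_r|\xi_r|$ in place of $K$, we may assume that its bounds at the points $v+\xi_r$ also hold with $\bb(v)$ on the right.

\begin{proposition}\label{prop:apriori}
There are $\theta>0$ and a stopping time $\tau$ such that $P(\tau\le T_N/\eps)\le\exp(-N^\theta)$, the process is bounded before $\tau$, and $|Z_s|\le N^{1/6}$ for $s<\tau$. For $\ell\le s\le T_N/\eps$,
\begin{equation}\label{eq:moments}
E[|Z_s|^2;\,s<\tau]\le C,\qquad \big|E[Z_s;\,s<\tau]\big|\le C\sqrt\eps .
\end{equation}
For every interval $I\subset[0,T_N/\eps]$ of length $3\ell$,
\begin{equation}\label{eq:window}
P\Big(\sup_{s\in I}\,(1+|Y_s|+|Z_s|)>L\Big)\le\eps^5 .
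\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the corrected process.}
Take $K>1+\sup_s|x_s|$; a further lower bound on $K$ is imposed in Step 4. We only consider states with $|Z|\le 2N^{1/6}$, so that $w$ stays well inside $W$. Reaction $r$ changes $w+\eps\chi(v,w)$ by
\[
N^{-1}\big(\eta_r+V\nabla_r\chi(v,w)\big)+\eps N^{-1}\big(\partial_w\chi_0(v/V,w)\eta_r+O(V^{-1}+\bb)\big),
\]
and $V\nabla_r\chi=\partial_x\chi_0(v/V,w)\xi_r+O(V^{-1}+\bb)$. Multiply by the rates and sum. By \eqref{eq:poisson}, and since $1/N=\eps/V$,
\[
\A(w+\eps\chi)=\eps\bar h(w)+\eps^2H(v/V,w)+\eps^2O(V^{-1}+\bb),
\]
where
\[
H(x,w)=\sum_{r\notin\fastR}\kappa_r(w)x^{\nu_r}\big(\eta_r+(\partial_x\chi_0)\xi_r\big)+\sum_r\hat\kappa_r(w)x^{\nu_r}(\partial_w\chi_0)\eta_r .
\]
The deterministic solution satisfies the same equation without error:
\begin{equation}\label{eq:detcorr}
\big(z+\eps\chi_0(x,z)\big)'=\eps\bar h(z)+\eps^2H(x,z).
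\end{equation}
Define
\[
\hat Z_s=\sqrt N\,\Pi\big[w_s+\eps\chi(v_s,w_s)-z_s-\eps\chi_0(x_s,z_s)\big],\qquad \mathcal E_s=\sqrt\eps\,(1+|Y_s|+\bb(v_s))+\eps|Z_s| .
\]
We have $(\sqrt VY,\sqrt NZ)\in S$, so $|Z-\Pi Z|\le C\sqrt\eps|Y|$ by \eqref{eq:proj}. Since $\eps\sqrt N=\sqrt{\eps V}$, we obtain
\begin{equation}\label{eq:Zhat}
|\hat Z-Z|\le C\mathcal E,\qquad \A\hat Z=\eps\big(J_s\hat Z+O(\mathcal E+N^{-1/2}|Z|^2)\big).
\end{equation}
The jumps of $\hat Z$ are $O(N^{-1/2}(1+\bb))$. Its \emph{variance rate}, that is, the sum of the rates times the squared jumps, is $O(\eps(1+\bb))$. Note that $Y_0=0$ and $Z_0=0$.

\emph{Step 2: an exponential Lyapunov function.}
Let $(\omega,\mathsf G_s,Q_s)$ be either $(1,G_s,A_s)$ or $(\eps,J_s,B_s)$. Suppose that a process $U$ has bounded jumps and variance rate $O(\omega)$, and that
\[
\A U=\omega\big(\mathsf G_sU+O(g+\eps|U|)\big)
\]
for some process $g\ge1$. Put $\varphi=(1+U\cdot Q_sU)^{1/2}$ and $\Psi=e^\varphi$. The Hessian of $\Psi$ in $U$ is $O(\Psi)$, so \eqref{eq:forms} gives $\A\Psi\le\omega\Psi(Cg-c\varphi)$. Distinguishing whether $c\varphi\ge Cg+1$ or not, we get
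\begin{equation}\label{eq:explyap}
\A\Psi\le\omega(e^{Cg}-\Psi).
\end{equation}

Let $M=N^{\gamma_0}$, where $\gamma_0>0$ is so small that $M^k\le N^{\gamma/2}$ for all the exponents that occur. We treat $V\ge M$ and $V<M$ separately. In both cases we prove \eqref{eq:window}, the first bound in \eqref{eq:moments} for all $s$, and
\begin{equation}\label{eq:exit}
P(\tau\le s)\le C(1+s)\exp(-cM^{1/4}).
\end{equation}
The last bound gives the claim about $\tau$, with $\theta=\gamma_0/8$.

\emph{Step 3: the case $V\ge M$.}
Let $\tau$ be the first time that $|Y|$ or $|Z|$ exceeds $M^{1/4}$. Up to and including $\tau$ we have $\bb=0$ and $|Z|\le C(|\hat Z|+\sqrt\eps(1+|Y|))$. Before $\tau$ we have $V^{-1/2}|Y|^2\le1$ and $N^{-1/2}|Z|^2\le1$. Taylor's formula and \eqref{eq:Zhat} give
\[
\A Y=G_sY+O(1+\sqrt\eps|\hat Z|+\eps|Y|),\qquad \A\hat Z=\eps\big(J_s\hat Z+O(1+\sqrt\eps|Y|+\eps|\hat Z|)\big).
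\]
The process $Y$ has bounded jumps and variance rate $O(1)$. Let $\Psi_1$ and $\Psi_2$ be the functions of Step 2 for $Y$ and $\hat Z$. For small $\eps$, \eqref{eq:explyap} implies
\[
\A\Psi_1\le C\Psi_2^{1/2}-\Psi_1,\qquad \A\Psi_2\le\eps\big(C\Psi_1^{1/2}-\Psi_2\big).
\]
By Dynkin's formula, the finite numbers $m_i=\sup_sE[\Psi_i(s);s<\tau]$ satisfy $m_1\le C+C\sqrt{m_2}$ and $m_2\le C+C\sqrt{m_1}$. So both are bounded. In particular $E[|Z_s|^2;s<\tau]\le C$ and $E[\mathcal E_s;s<\tau]\le C\sqrt\eps$.

It also follows that $E[(\Psi_1+\Psi_2)(\sigma\wedge\tau);s<\tau]\le C(1+s'-s)$ for every stopping time $\sigma$ with values in $[s,s']$. Markov's inequality now gives \eqref{eq:exit}, and bounds the probability in \eqref{eq:window} by $C\ell e^{-cL}+\exp(-N^\theta)\le\eps^5$.

\emph{Step 4: the case $V<M$.}
Here $\eps\le N^{-1/2}$, so $M^k\le L$ for all the exponents that occur. Fix $k_1$ such that $1+|Y|+\bb(v)\le M^{k_1}$ whenever $|v|\le2M^2$. Let $\tau$ be the first time that $|v|>M^2$ or $|Z|>M^{k_1+1}$. By \eqref{eq:res1}, Lemma \ref{lem:density} applies with center $q(z_s)$, $s_0=0$ and $\sigma=\tau$. Since $\|F_0\|_4\le1/\pi_0(v_0)$,
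\begin{equation}\label{eq:Fbound}
\|F_s\|_4\le e^{C_2V}\quad\text{for all }s,\qquad \|F_s\|_4\le3\quad\text{for }s\ge\ell,
\end{equation}
where $C_2$ does not depend on $K$. By H\"older's inequality and \eqref{eq:pois}, $E[\bb(v_s);s<\tau]\le C$ if $K$ is large enough. In the same way, and using \eqref{eq:tikhonov}, $E[|Y_s|;s<\tau]\le C$ for $s\ge\ell$.

An exit through $|v|>M^2$ requires a jump from a state with $|v|\ge M^2/2$, and the jump rates are at most $M^k$. By \eqref{eq:Fbound} and \eqref{eq:pois}, such an exit occurs by time $s$ with probability at most $sM^ke^{CV-cM^2}\le se^{-M}$.

Before $\tau$ we have $\mathcal E+N^{-1/2}|Z|^2\le C$. So Step 2 applies to $U=\hat Z/M^{k_1}$ with $g=1$, and $\A\Psi\le C$. At an exit through $|Z|>M^{k_1+1}$ we have $\Psi\ge e^{cM}$. This proves \eqref{eq:exit}. It also proves \eqref{eq:window}, because $1+|Y|+|Z|\le L$ before $\tau$. Next,
\[
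\A(\hat Z\cdot B_s\hat Z)\le\eps\big(C(1+\bb)-c|\hat Z|^2\big),
\]
which gives $E[|Z_s|^2;s<\tau]\le C$. Consequently $E[\mathcal E_s;s<\tau]\le C\sqrt\eps$ for $s\ge\ell$. For the earlier times,
\[
\eps\int_0^\ell E[\mathcal E_s;s<\tau]\,ds\le C\eps\ell\sqrt\eps M^{k_1}\le C\sqrt\eps .
\]

\emph{Step 5: the mean.}
Let $\mathcal V(s,u)$ be the propagator of $\eps J$. By \eqref{eq:forms}, $\|\mathcal V(s,u)\|\le Ce^{-c\eps(s-u)}$. Apply Dynkin's formula to $u\mapsto\mathcal V(s,u)\hat Z_u$, stopped at $\tau$. Since $|\hat Z_0|\le C\sqrt\eps$ and $|\hat Z_\tau|\le N$,
\[
\big|E[\hat Z_s;s<\tau]\big|\le C\sqrt\eps+C\eps\int_0^se^{-c\eps(s-u)}E\big[\mathcal E_u+N^{-1/2}|Z_u|^2;u<\tau\big]du+CNP(\tau\le s).
\]
In both cases the right-hand side is $O(\sqrt\eps)$, because $N^{-1/2}\le\sqrt\eps$. The second bound in \eqref{eq:moments} now follows from \eqref{eq:Zhat}.
\end{proof}

\subsection{Proof of the main theorem}

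\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:det} and Proposition \ref{prop:apriori} give everything except \eqref{eq:main}. Fix $t\in[\delta,T_N]$, and put $s_2=t/\eps$ and $s_0=s_2-3\ell$. On $[s_0,s_2]$ we use the center $x_s$, so that $\pi_s=\Pois(Vx_s)$ and \eqref{eq:res2} holds.

\emph{Step 1: localization.}
Let
\[
\sigma=\tau\wedge\inf\{s\ge s_0:\ 1+|Y_s|+|Z_s|>L\ \text{ or }\ |Z_s-Z_{s_0}|>1\}.
\]
On $[s_0,\sigma)$ we have
\begin{equation}\label{eq:driftZ}
\A Z=\sqrt{\eps V}\sum_r\hat\kappa_r(z_s)\big((1+\vartheta_r)a_{\nu_r}-x_s^{\nu_r}\big)\eta_r=O\big(\sqrt\eps\rho_s^k(1+|Z|)\big).
\end{equation}
Over a time $3\ell$ this drift contributes $O(\eps^{1/8})$. The martingale part of $Z$ has jumps $O(\sqrt\eps)$, and over the same time its predictable variation is $O(\eps L^k\ell)=O(\sqrt\eps)$. By Bernstein's inequality for martingales, it moves by more than $1/2$ with probability at most $Ce^{-c/\sqrt\eps}$. With Proposition \ref{prop:apriori} we get
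\begin{equation}\label{eq:sigma}
P(\sigma\le s_2)\le C\eps^5 .
\end{equation}
Before $\sigma$ we have $|Z_s|\le1+|Z_{s_0}|$. Condition on $\mathcal F_{s_0}$, apply Lemma \ref{lem:density} and H\"older's inequality with exponents $4$, $12$ and $3/2$, and then use \eqref{eq:moments}. For $s\in[s_0+\ell,s_2]$ and every $\phi$ this gives
\begin{equation}\label{eq:dom}
E\big[(1+|Z_s|)^2\rho_s(v_s)^k|\phi(v_s)|;\,s<\sigma\big]\le C\|\phi\|_{3/2}.
\end{equation}

\emph{Step 2: a comparison chain.}
With the constants of \eqref{eq:res2}, let $\varkappa_s=\rr_s+C\eps\rho_s^k\ge0$ and $\varpi_s=\rho_s^k\pi_s/\pi_s(\rho_s^k)$. Let $\hat v$ have the generator
\[
\hat\LL_s\phi=\LL_s\phi+\varkappa_s(\varpi_s(\phi)-\phi).
\]
Since $\pi_s(\rr_s)=0$, we have
\[
\hat\LL_s^*\pi_s=\LL_s^*\pi_s-\varkappa_s\pi_s+C\eps\rho_s^k\pi_s=\partial_s\pi_s.
\]
So Lemma \ref{lem:relax} applies. A function $u$ as in that lemma solves $\partial_su+\hat\LL_su=0$. Hence, along the original process,
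\begin{equation}\label{eq:Au}
\A u=\sum_r\lambda_r^0\vartheta_r\nabla_ru_s+O\big(\eps\rho_s^k(|u_s|+\|u_s\|_{3/2})\big).
\end{equation}
For $s_1\in[s_2-\ell,s_2]$ we use Dynkin's formula in the form
\begin{equation}\label{eq:dynkin}
E[\Phi_{s_1};s_1<\sigma]=E[\Phi_{s_1-\ell};s_1-\ell<\sigma]+\int_{s_1-\ell}^{s_1}E[\A\Phi_s;s<\sigma]\,ds-E[\Phi_\sigma;s_1-\ell<\sigma\le s_1].
\end{equation}
Note that \eqref{eq:dom} holds on all of $[s_1-\ell,s_1]$.

\emph{Step 3: decorrelation.}
We claim that for $s_1\in[s_2-\ell,s_2]$ and every $\phi$,
\begin{equation}\label{eq:decor}
\big|E[Z_{s_1}\phi(v_{s_1});\,s_1<\sigma]\big|\le C\sqrt\eps\,\|\phi\|_{7/4}.
\end{equation}
Let $\|\phi\|_{7/4}=1$. The part of $\phi$ where $|\phi|>\eps^{-3}$ has $L^{3/2}$ norm at most $\sqrt\eps$, so it is handled by \eqref{eq:dom}. Constant functions are handled by \eqref{eq:moments}, \eqref{eq:sigma} and the Cauchy--Schwarz inequality. It therefore suffices to bound the left-hand side by $C\sqrt\eps$ when $\pi_{s_1}(\phi)=0$, $\|\phi\|_{7/4}\le2$ and $|\phi|\le2\eps^{-3}$.

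Let $u$ have terminal value $\phi$ at time $s_1$, and take $\Phi_s=Z_su_s(v_s)$. By \eqref{eq:theta}, \eqref{eq:driftZ} and \eqref{eq:Au},
\begin{align*}
\A\Phi&=u\,\A Z+Z\,\A u+N^{-1/2}\sum_r\lambda_r^0(1+\vartheta_r)\eta_r\nabla_ru\\
&=O\Big(\sqrt\eps\,(1+|Z|)^2\rho_s^k\big(\Gamma_su_s+|u_s|+\|u_s\|_{3/2}\big)\Big).
\end{align*}
By \eqref{eq:dom} and Lemma \ref{lem:relax} with $(p',p)=(3/2,7/4)$, the integral in \eqref{eq:dynkin} is $O(\sqrt\eps)$. The first term on the right of \eqref{eq:dynkin} is $O(e^{-c\ell^\alpha})$ by \eqref{eq:dom} and \eqref{eq:decay}. The last term is $O(L\eps^2)$ by \eqref{eq:sigma}. This proves \eqref{eq:decor}.

\emph{Step 4: conclusion.}
Let $|g|\le1$, and let $u$ have terminal value $g-\pi_{s_2}(g)$ at time $s_2$. Define the vector-valued function
\[
\phi_s=V^{-1/2}\sum_r\lambda_r^0\,(\nabla_ru_s)\,\nabla\log\kappa_r(z_s),\qquad\text{so that }|\phi_s|\le C\,\Gamma_su_s .
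\]
Insert \eqref{eq:theta} into \eqref{eq:Au}. Since $\sqrt V/N\le\eps$,
\[
\A u=\sqrt\eps\,Z_s\cdot\phi_s(v_s)+O\Big(\eps(1+|Z_s|)^2\rho_s^k\big(\Gamma_su_s+|u_s|+\|u_s\|_{3/2}\big)\Big).
\]
Apply \eqref{eq:decor} to the first term and \eqref{eq:dom} to the second. For $s\in[s_2-\ell,s_2]$ we get
\[
\big|E[\A u;\,s<\sigma]\big|\le C\eps\big(\|\Gamma_su_s\|_{7/4}+\|u_s\|_{7/4}\big).
\]
Now use \eqref{eq:dynkin} with $\Phi_s=u_s(v_s)$ and $s_1=s_2$. The integral is $O(\eps)$ by Lemma \ref{lem:relax} with $(p',p)=(7/4,2)$. The other two terms are $O(e^{-c\ell^\alpha})$ and $O(\eps^5)$. Removing the restriction to $\{s_2<\sigma\}$ costs another $O(\eps^5)$. Hence $|E[g(\Xd(t))]-\pi_{s_2}(g)|\le C\eps$, which is \eqref{eq:main}.
\end{proof}

\begin{remark}
In our setting the time-averaged conclusion of \cite[Theorem 3.1]{ACK} also holds without a moment assumption. Let $V=1$ and $T<\infty$, and let $g$ be polynomially bounded, with mean $\bar g(w)$ under $\Pois(q(w))$. By the proof of Lemma \ref{lem:corrector}, the function $\psi(v,w)=\G_wg(v)-\G_wg(0)$ and its difference quotients in $w$ are polynomially bounded. So $\A\psi=\bar g(w)-g(v)+O(\eps(1+|v|)^k)$. Before $\tau$ we have $|v_s|\le M^2$, and all moments of $v_s$ are bounded by \eqref{eq:Fbound}. Doob's inequality then shows that
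\[
\sup_{t\le T}\Big|\int_0^t\big(g(\Xd(u))-\bar g(N^{-1}\Xc(u))\big)du\Big|
\]
is $O(N^{-1/2})$ in probability.
\end{remark}

\section{The ACR setting}

For an ACR species, the mean $Vx_i(t)$ can eventually be replaced by a number that does not depend on the initial condition.

\begin{assumption}\label{ass:ACR}
There is a non-empty set of discrete species whose concentrations take the same values $q_{\mathrm{ACR}}$ at all positive equilibria of \eqref{eq:ode}.
\end{assumption}

If all reactions are fast, then the equilibria of \eqref{eq:ode}, and hence $q_{\mathrm{ACR}}$, do not depend on $\eps$. Let $\Xacr$ denote the counts of the species in Assumption \ref{ass:ACR}.

\begin{corollary}\label{cor:ACR}
Suppose that the hypotheses of Theorem \ref{thm:main} hold with $T=\infty$, and that Assumption \ref{ass:ACR} holds. Then there is a constant $C$ such that
\[
\dtv\big(\Xacr(t),\Pois(Vq_{\mathrm{ACR}})\big)\le C\,\frac VN\qquad\text{for }C\log N\le t\le\exp(N^\theta).
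\]
\end{corollary}

\begin{proof}
In fast time let $\Delta=\Pi(z+\eps\chi_0(x,z))'$. Since $(\eps x',z')\in S$, \eqref{eq:proj} gives $z'=\Delta+O(\eps(|x'|+|\Delta|))$. Differentiating \eqref{eq:detcorr} and \eqref{eq:ode}, we get
\[
\Delta'=\eps J_s\Delta+O\big(\eps^2(|x'|+|\Delta|)\big),\qquad x''=G_sx'+O(|\Delta|+\eps|x'|).
\]
By \eqref{eq:forms}, the function $U=\Delta\cdot B_s\Delta+\eps^2x'\cdot A_sx'$ satisfies
\[
U'\le-c\eps|\Delta|^2-c\eps^2|x'|^2+C\eps^2|\Delta||x'|\le-c\eps U .
\]
As $U_0\le C\eps^2$, it follows that $|x_s'|+|z_s'|\le Ce^{-c\eps s}$. So the solution of \eqref{eq:ode} converges to an equilibrium, which is positive by \eqref{eq:tikhonov}, and $|x(t)-x(\infty)|\le CNe^{-ct}$. The ACR coordinates of $x(\infty)$ equal $q_{\mathrm{ACR}}$. For $t\ge C\log N$ we have $\sqrt V|x(t)-x(\infty)|\le\eps$, and we conclude by \eqref{eq:main} and \eqref{eq:hellinger}.
\end{proof}

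The next two examples show that the results are sharp, even among mass action systems with ACR.

\begin{example}[The rate and the range]\label{ex:rate}
Consider \eqref{eq:sharp} in volume $V$, with $A$ as the discrete species. Fix $b_0\in(0,1)$, and start from $X_A=0$, $X_B=\lfloor Nb_0\rfloor$ and $X_C=N-X_B$. We have $q(w)=w_B/(w_B+w_C)$, and the averaged system is $B\rightleftharpoons C$. Its eigenvalue on $S_c=\operatorname{span}\{(1,-1)\}$ is $-2$. So Assumptions \ref{ass:rates} to \ref{ass:ACR} hold with $T=\infty$.

The $N$ abundant molecules switch type independently. Molecules of $A$ are born at rate $X_B$, and each dies at rate $1/\eps$. Given the path of $X_B$, the count $X_A(t)$ is therefore Poisson with mean
\[
\Lambda=\int_0^te^{-(t-u)/\eps}X_B(u)\,du,\qquad\text{and}\qquad E[\Lambda]=Vx(t)\le V.
\]
The variable $\Lambda$ is a sum of $N$ independent variables with values in $[0,\eps]$. For $t\ge\delta$ and small $\eps$, each has variance at least $c\eps^2$. Indeed, with probability bounded below a given molecule has type $B$ throughout $[t-\delta/2,t]$, and the same is true for type $C$. With $\zeta=e^{i/\sqrt V}-1$, the cumulant expansion gives
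\[
E\big[e^{iX_A(t)/\sqrt V}\big]=E[e^{\zeta\Lambda}]=e^{\zeta Vx(t)}\exp\Big(\tfrac12\zeta^2\Var(\Lambda)+O(N\eps^3V^{-3/2})\Big).
\]
The factor $e^{\zeta Vx(t)}$ is the corresponding expectation under $\Pois(Vx(t))$, and its modulus is at least $e^{-1/2}$. Moreover $|\zeta|^2\Var(\Lambda)$ is of order $N\eps^2/V=\eps$, while the remainder is $O(\eps^2)$. Hence
\[
\dtv\big(X_A(t),\Pois(Vx(t))\big)\ge c\,\frac VN\qquad\text{for all }t\ge\delta\text{ and }1\le V\le\eps_0N .
\]
So the rate in Theorem \ref{thm:main} is attained for every $V$, and the error tends to zero if and only if $V=o(N)$.

Now let $b_0\ne1/2$ and fix $t\ge\delta$. Solving $\eps\dot x=z_B-x$ gives
\[
x(t)=q(\bar z(t))-\eps\dot{\bar z}_B(t)+O(\eps^2+1/N),\qquad \dot{\bar z}_B(t)\ne0.
\]
Two Poisson distributions whose means are of order $V$ and differ by $\Delta$ are at distance of order $\min\{1,\Delta/\sqrt V\}$. For large $V$ and small $\eps$, the distance from $X_A(t)$ to $\Pois(Vq(\bar z(t)))$ is thus at least $c\min\{1,V^{3/2}/N\}-C\eps$. So Corollary \ref{cor:averaged} is also sharp, and its centering is valid only for $V=o(N^{2/3})$. \hfill$\square$
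\end{example}

\begin{example}[The time horizon]\label{ex:time}
Let $V=1$, let $p\ge2$ be an integer, and consider the conservative network
\[
A+B\to2B,\qquad B\to A,\qquad pA+B\to pA+C,\qquad B+C\to2B,
\]
with $A$ as the discrete species. The rates are $vn_B$, $n_B$, $v(v-1)\cdots(v-p+1)n_B$ and $n_Bn_C/N$, and the initial state is $(0,N,N)$. The species $A$ has ACR with value $1$. The averaged equation is $\dot{\bar z}_B=-\dot{\bar z}_C=\bar z_B(\bar z_C-1)$, and its equilibrium $(1,1)$ has eigenvalue $-1$ on $S_c$. So Assumptions \ref{ass:rates} to \ref{ass:ACR} hold with $T=\infty$.

Let $m=\lceil N^{1/(p-1)}\rceil$, with $N$ large. From any state with $n_B>0$, suppose that the second reaction occurs until $v\ge m$ or $n_B=0$, and that the third reaction then occurs until $n_B=0$. Each step of the first stage has probability at least $m^{-2p}$. Each step of the second stage has probability at least $1-C/N$. There are at most $2N$ steps, and each takes a mean time of at most one. So $B$ dies out within time $4N$ with probability at least $c\,m^{-2pm}$.

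If $\theta>1/(p-1)$, it follows that $B$ has died out by time $\exp(N^\theta)$ with probability tending to one. The last reaction is the second or the third, so it leaves $X_A\ge1$, and afterwards nothing happens. At time $\exp(N^\theta)$ the distance from $X_A$ to $\Pois(1)$ is therefore at least $e^{-1}-o(1)$. As $p$ is arbitrary, no exponent $\theta>0$ is valid for all networks. In particular, the horizon in Theorem \ref{thm:main} cannot be replaced by $e^{cN}$. \hfill$\square$
\end{example}

\section{The EnvZ/OmpR signaling system}

We finish with the model of osmoregulation in \textit{Escherichia coli} studied in \cite{SF,AEJ,ACK}:
\begin{gather*}
XD\xrightleftharpoons[\kappa_2]{\kappa_1}X\xrightleftharpoons[\kappa_4]{\kappa_3}XT\xrightarrow{\kappa_5}X_p,\qquad
X_p+Y\xrightleftharpoons[\kappa_7]{\kappa_6}X_pY\xrightarrow{\kappa_8}X+Y_p,\\
XD+Y_p\xrightleftharpoons[\kappa_{10}]{\kappa_9}XDY_p\xrightarrow{\kappa_{11}}XD+Y .
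\end{gather*}
In this section $X$ stands for EnvZ and $Y$ for OmpR. The concentrations of ADP and ATP are absorbed into $\kappa_2$ and $\kappa_3$. The species $Y_p$ has ACR \cite{SF}, with value
\[
q_{\mathrm{ACR}}=\frac{\kappa_1\kappa_3\kappa_5(\kappa_{10}+\kappa_{11})}{\kappa_2(\kappa_4+\kappa_5)\kappa_9\kappa_{11}} .
\]
Following \cite{ACK}, we take $Y$ and $Y_p$ as the discrete species. Every source complex contains exactly one molecule of the continuous species. So all reactions are fast, and \eqref{eq:rates} is ordinary mass action kinetics in volume $V$. The discrete subsystem is $Y\rightleftharpoons0\rightleftharpoons Y_p$, and Assumptions \ref{ass:rates}, \ref{ass:cb} and \ref{ass:ACR} hold.

It remains to check stability. Let $w_1,\dots,w_6$ refer to $XD$, $X$, $XT$, $X_p$, $X_pY$ and $XDY_p$. The averaged equation is linear:
\begin{align*}
\dot w_1&=-\kappa_1w_1+\kappa_2w_2-\kappa_8w_5+\kappa_{11}w_6, & \dot w_4&=\kappa_5w_3-\kappa_{11}w_6,\\
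\dot w_2&=\kappa_1w_1-(\kappa_2+\kappa_3)w_2+\kappa_4w_3+\kappa_8w_5, & \dot w_5&=\kappa_{11}w_6-\kappa_8w_5,\\
\dot w_3&=\kappa_3w_2-(\kappa_4+\kappa_5)w_3, & \dot w_6&=\kappa_8w_5-\kappa_{11}w_6 .
\end{align*}
Since the total amounts of EnvZ and OmpR are conserved, $S_c$ lies in the invariant subspace on which $w_5+w_6=0$ and $\sum_iw_i=0$. In the coordinates $(w_1,w_2,w_3,w_5)$ on this subspace, the matrix of the equation is block triangular. One block is the number $-(\kappa_8+\kappa_{11})$. The other is the matrix of the linear network $XD\rightleftharpoons X\rightleftharpoons XT\to0$. It is the transposed generator of a finite Markov chain that is killed with probability one, so its eigenvalues have negative real part.

Thus, for all rate constants, Assumption \ref{ass:ode} holds with $T=\infty$ whenever the averaged solution stays away from the boundary of the orthant. This is the case in a neighborhood of every positive equilibrium. For such initial conditions, Corollary \ref{cor:ACR} shows that the count of $Y_p$ is within $CV/N$ of $\Pois(Vq_{\mathrm{ACR}})$ in total variation, at all times between $C\log N$ and $\exp(N^\theta)$. The error is bounded by a constant times the ratio of the mean count of $Y_p$ to the total count of EnvZ, whatever the volume.

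\end{document}
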